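\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eqp}{\stackrel{\log}{=}}
\newcommand{\gep}{\stackrel{\log}{\ge}}
\newcommand{\lep}{\stackrel{\log}{\le}}

\begin{document}

\title{Common information in well-mixing graphs:\\ a short proof by counting around one vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Caillat-Grenier, Romashchenko, and Zyavgarov proved that the mutual information between the ends of a typical edge of a bipartite graph cannot be extracted if any two right vertices have few common neighbors, even when both ends are supplied with private random bits. We give a short proof of their theorem, with the same hypotheses and the same logarithmic precision. The random bits are moved into the condition by the chain rule, and what remains is one double count in the neighborhood of a single vertex. The same scheme proves the spectral counterpart of the theorem. We also give a self-contained derivation of the lower bound for secret key agreement. The only nontrivial fact on Kolmogorov complexity that we use is the chain rule.
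\end{abstract}

\section{Introduction}

Two correlated sources need not contain a common piece of data that accounts for their mutual information. G\'acs and K\"orner~\cite{gk} and Wyner~\cite{wyner} made this precise in the 1970s by introducing two notions of \emph{common information}, each of which can be far from the mutual information.

The same phenomenon occurs for individual strings and Kolmogorov complexity. The best known example, due to An.~Muchnik~\cite{muchnik} (see also~\cite{cmrsv}), is a random line in a finite plane together with a random point on it. Caillat-Grenier, Romashchenko, and Zyavgarov~\cite{crz} extended this example to graphs with good mixing properties, and to pairs in which each end of the edge carries its own random bits. Their main theorem (Theorem~\ref{th:1} below) concerns graphs where two right vertices have few common neighbors. A companion result (Theorem~\ref{th:2}) concerns graphs with a large spectral gap. We reprove both, keeping their numbering.

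\smallskip

Earlier proofs of such results associate with a string $w$ the subgraph spanned by the vertices that are simple given $w$, and show that this subgraph cannot have too many edges. For points and lines this is a bound of K\H{o}v\'ari--S\'os--Tur\'an type~\cite{kst,muchnik,cmrsv}; see~\cite{razenshteyn} for the general framework. Other sources of such bounds are the expander mixing lemma~\cite{gr,crz} and incidence theorems over prime fields~\cite{halving}. The recent results of Matveev and Romashchenko~\cite{mr1,mr2} for Shannon entropy also rely on spectral bounds for subgraphs.

The only previous proof of Theorem~\ref{th:1} known to us is the original one. There, private randomness replaces each vertex by a cluster of twins, so that two vertices may have many common neighbors. To cope with this, the proof prunes the subgraph to control its maximal degree, bounds the number of remaining edges from below, selects vertices of large degree from distinct clusters, applies inclusion--exclusion, and tunes the number of selected vertices to reach a contradiction.

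Our proof needs none of these steps. It consists of two observations.
\begin{itemize}
\item The random bits can be appended to $w$. By the chain rule this can only decrease the three mutual informations in the theorem, so we may work in the original graph.
\item Think of $x$ as a point on a line $y$, and call a line \emph{simple} if it is no more complex than $y$. If few simple lines pass through $x$, then $y$ has a short description given $x$. If many do, then $x$ has a short description given $y$: every other line meets $y$ at most once, so few points of $y$ can lie on many simple lines.
\end{itemize}

The ingredients are classical. Describing an object by its index among the few objects with at least $2^k$ witnesses is the device used to prove the Kolmogorov--Levin theorem~\cite{zl,suv}. Counting paths of length two underlies~\cite{kst}, and conditioning on private coins is routine in information complexity. The case where $y$ is the only simple line through $x$ is a discrete analogue of an argument of N.~Lutz and Stull~\cite{ls}. Our contribution is the observation that these tools give the whole theorem directly. For Theorem~\ref{th:2}, whose original proof is already short once the mixing lemma is granted, the gain is more modest: we avoid the tensor product and the estimates for subgraphs.

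\smallskip

\emph{Application.} In secret key agreement~\cite{ac,maurer,rz}, Alice and Bob use a public discussion to turn correlated inputs $x$ and $y$ into a common secret. It is shown in~\cite[Theorem~4]{crz} that, for the inputs of Theorem~\ref{th:1}, a key of maximal size forces Alice to send $C(x|y)$ bits or Bob to send $C(y|x)$ bits. We include this deduction and prove the lemma on transcripts that it requires, so that the entire argument can be checked here.

\smallskip

Section~\ref{s:prelim} fixes the setting and disposes of private randomness. Section~\ref{s:main} proves Theorems~\ref{th:1} and~\ref{th:2}. Section~\ref{s:key} treats secret key agreement.

\subsection{Notation}

\begin{itemize}
\item $G=(L,R;E)$ is a bipartite graph with $E\subset L\times R$. Its vertices are binary strings, and $\Gamma(u)$ is the neighborhood of a vertex $u$.
\item $C(a)$ and $C(a|b)$ are the plain and the conditional Kolmogorov complexity, see~\cite{suv}. Logarithms are binary.
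\item $I(a:b|c):=C(b|c)-C(b|a,c)$. We omit $c$ when it is empty, and put $I(c:a:b):=I(a:b)-I(a:b|c)$.
\item The signs $\lep$, $\gep$, $\eqp$ denote relations that hold up to an additive term $O(\log N)$, where $N$ is the total length of the strings in the statement at hand.
\end{itemize}
We use the chain rule (the Kolmogorov--Levin theorem~\cite{zl,suv}): for all strings $a,b,c$,
\[
C(a,b|c)\eqp C(a|c)+C(b|a,c).
\]
It implies that $I(a:b|c)\eqp C(a|c)+C(b|c)-C(a,b|c)\eqp I(b:a|c)$, and that
\begin{equation}\label{eq:move}
I(a:b,b'|c)\eqp I(a:b'|c)+I(a:b|b',c)\gep I(a:b|b',c).
\end{equation}
Thus mutual information does not grow when a part of either argument is moved into the condition.

\section{Preliminaries}
\label{s:prelim}

We adopt the setting of~\cite{crz}.

\begin{definition}
Let $q\ge2$ and $d\ge1$ be integers, and let $n:=\log q$. A \emph{$(q,d)$-graph} is a bipartite graph with $|L|=q^2$ and $|R|=q^{d+1}$, in which left vertices have degree $q^d$ and right vertices have degree $q$. As in~\cite{crz}, the graph must be given explicitly: its vertices and edges are listed by a program of length $O(\log N)$, for instance one that is given $n$ and $d$.
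\end{definition}

\begin{definition}
A bipartite graph has \emph{$d$-bounded common neighborhood on the right} if $|\Gamma(y)\cap\Gamma(y')|\le d$ for all distinct $y,y'\in R$. A $(q,d)$-graph is a \emph{good spectral expander} if the second largest eigenvalue of its adjacency matrix satisfies $\lambda_2\le q^{d/2}$.
\end{definition}

\begin{example}[\cite{crz}]\label{e:poly}
For $q=2^n$, join each polynomial of degree at most $d$ over $\mathbb{F}_q$ (a right vertex) to the $q$ points of $\mathbb{F}_q^2$ on its graph (left vertices). This is a $(q,d)$-graph. Distinct polynomials agree in at most $d$ points, so it has $d$-bounded common neighborhood on the right.
\end{example}

\begin{definition}
Given a $(q,d)$-graph $G$ and an integer $m\ge0$, let $\bar L:=L\times\{0,1\}^m$ and $\bar R:=R\times\{0,1\}^m$. In the \emph{$m$-private randomness amplified} graph $\bar G$, the vertices $\bar x=\langle x,r_x\rangle\in\bar L$ and $\bar y=\langle y,r_y\rangle\in\bar R$ are adjacent when $(x,y)\in E$. Such an edge is \emph{typical} if
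\begin{equation}\label{eq:typical}
C(\bar x)\eqp 2n+m,\qquad C(\bar y)\eqp (d+1)n+m,\qquad C(\bar x,\bar y)\eqp (d+2)n+2m.
\end{equation}
\end{definition}
For a typical edge we have $I(\bar x:\bar y)\eqp n$, and the numbers $n,d,m$ are $O(N)$.

The first lemma is the usual way to bound complexity from above.

\begin{lemma}\label{l:index}
If a program of length $O(\log N)$, given $u$, enumerates a finite set $S$ (possibly without halting), then $C(s|u)\lep\log|S|$ for every $s\in S$.
\end{lemma}
\begin{proof}
Describe $s$ by the program and the ordinal number of $s$ among the distinct elements enumerated.
\end{proof}

The second lemma takes us from $\bar G$ back to $G$.

\begin{lemma}\label{l:coins}
Let $(\bar x,\bar y)=(\langle x,r_x\rangle,\langle y,r_y\rangle)$ be a typical edge of $\bar G$, let $w$ be a string, and put $v:=\langle w,r_x,r_y\rangle$. Then
\begin{align}
dn\eqp C(y|x)&\lep I(w:\bar y|\bar x)+C(y|x,v),\label{eq:a}\\
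n\eqp C(x|y)&\lep I(w:\bar x|\bar y)+C(x|y,v),\label{eq:b}\\
I(x:y|v)&\lep I(\bar x:\bar y|w).\label{eq:c}
\end{align}
\end{lemma}
\begin{proof}
Write $r=\langle r_x,r_y\rangle$. Since $C(x,r)\lep 2n+2m$, the chain rule and~\eqref{eq:typical} give $C(y|x,r)\gep dn$. Since $x$ has $q^d$ neighbors, $C(y|x)\lep dn$. Hence $C(y|x,r)\eqp C(y|x)\eqp dn$. Moving $r_y$ into the condition by~\eqref{eq:move}, we get
\[
I(w:\bar y|\bar x)\gep I(w:y|x,r)\eqp C(y|x,r)-C(y|x,v),
\]
which proves~\eqref{eq:a}. The proof of~\eqref{eq:b} is the same, with $C(y,r)\lep(d+1)n+2m$ and the $q$ neighbors of $y$. For~\eqref{eq:c}, move both $r_x$ and $r_y$ into the condition of $I(\bar x:\bar y|w)$.
\end{proof}

\section{From mixing properties to short descriptions}
\label{s:main}

Each of the next two theorems says that a string $w$ cannot make the ends of a typical edge independent unless it tells the holder of one end a great deal about the other. In both proofs we count the neighbors of $x$ that are at most as complex as $y$. A small count gives a short description of $y$. A large count makes $x$ an exceptional vertex, and so gives a short description of $x$.

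\subsection{Graphs with few common neighbors}

\begin{theorem}[{\cite[Theorem~1]{crz}}]\label{th:1}
Let $G$ be a $(q,d)$-graph with $d$-bounded common neighborhood on the right, and let $(\bar x,\bar y)=(\langle x,r_x\rangle,\langle y,r_y\rangle)$ be a typical edge of $\bar G$. Every string $w$ satisfies
\[
C(y|x)\lep I(w:\bar y|\bar x)
\quad\text{or}\quad
C(x|y)\lep I(\bar x:\bar y|w)+I(w:\bar x|\bar y)+\log d.
\]
\end{theorem}

\begin{proof}
Let $v=\langle w,r_x,r_y\rangle$. All neighborhoods below are taken in $G$. Put
\[
B:=\{y'\in R\ :\ C(y'|v)\le C(y|v)\},\qquad k:=\lfloor\log|\Gamma(x)\cap B|\rfloor .
\]
Note that $y\in\Gamma(x)\cap B$, so $k\ge0$. The numbers $C(y|v)$ and $k$ take $O(\log N)$ bits to specify. Given $v$ and the number $C(y|v)$, we can enumerate $B$ by running all programs of at most this length. Counting these programs, and applying Lemma~\ref{l:index} to $\Gamma(x)\cap B$, we obtain
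\begin{equation}\label{eq:k}
\log|B|\le C(y|v)+1,\qquad C(y|x,v)\lep k.
\end{equation}

\emph{Case 1: $k=0$.} Then $C(y|x,v)\eqp0$, and~\eqref{eq:a} gives the first alternative.

\smallskip

\emph{Case 2: $k\ge1$.} The set
\[
A:=\{x'\in\Gamma(y)\ :\ |\Gamma(x')\cap B|\ge2^k\}
\]
contains $x$, and it can be enumerated given $y$, $v$, and the two numbers above. Count the edges between $A$ and $B\setminus\{y\}$. Each vertex of $A$ is incident to at least $2^k-1\ge2^{k-1}$ of them. Each vertex of $B\setminus\{y\}$ is incident to at most $d$ of them, because $A\subset\Gamma(y)$. Therefore
\[
|A|\cdot2^{k-1}\le d\cdot|B|.
\]
By Lemma~\ref{l:index} and~\eqref{eq:k},
\[
C(x|y,v)\lep\log|A|\lep C(y|v)-C(y|x,v)+\log d=I(x:y|v)+\log d.
\]
Substituting this into~\eqref{eq:b} and using~\eqref{eq:c}, we get the second alternative.
\end{proof}

\begin{remark}
The sizes of the parts, the degrees, and typicality enter only through Lemma~\ref{l:coins}. The count itself shows that
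\[
C(y|x,v)\eqp0\quad\text{or}\quad C(x|y,v)\lep I(x:y|v)+\log d
\]
for every string $v$ and \emph{every} edge $(x,y)$ of any explicitly given graph with $d$-bounded common neighborhood on the right.
\end{remark}

\subsection{Graphs with a large spectral gap}

\begin{theorem}[{\cite[Theorem~2]{crz}}]\label{th:2}
Let $G$ be a $(q,d)$-graph that is a good spectral expander, and let $(\bar x,\bar y)$ be a typical edge of $\bar G$. Every string $w$ satisfies
\[
I(w:\bar x:\bar y)\lep0
\quad\text{or}\quad
I(w:\bar x|\bar y)+I(w:\bar y|\bar x)\gep n.
\]
\end{theorem}

\begin{remark}
The statement in~\cite{crz} also assumes that $I(w:\bar y|\bar x)\eqp0$. Neither the original proof nor the one below needs this. Inequality~\eqref{eq:var} is the standard variance bound behind the expander mixing lemma, see~\cite[Section~9.2]{as}.
\end{remark}

\begin{proof}
Define $v$, $B$, and $k$ as in the proof of Theorem~\ref{th:1}. The bounds~\eqref{eq:k} still hold, since they use no mixing property.

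Let $M$ be the $L\times R$ incidence matrix of $G$. Its two largest singular values are the two largest eigenvalues of $G$. As $G$ is biregular, the first of them belongs to the constant vector $\mathbf 1$, so $\|Mf\|\le\lambda_2\|f\|$ whenever $f\perp\mathbf 1$. Take $f=\mathbf 1_B-\frac{|B|}{|R|}\mathbf 1$, where $\mathbf 1_B$ is the indicator of $B$. Since $\|f\|^2\le|B|$, we get
\begin{equation}\label{eq:var}
\sum_{x'\in L}\Bigl(|\Gamma(x')\cap B|-\frac{|B|}{q}\Bigr)^2\le q^d\,|B|.
\end{equation}

\emph{Case 1: $2^{k-1}\le|B|/q$.} By~\eqref{eq:k} we have $C(y|x,v)\lep C(y|v)-n$, that is, $I(x:y|v)\gep n$. Then~\eqref{eq:c} gives $I(\bar x:\bar y|w)\gep n\eqp I(\bar x:\bar y)$, which is the first alternative.

\smallskip

\emph{Case 2: $2^{k-1}>|B|/q$.} The set $A':=\{x'\in L : |\Gamma(x')\cap B|\ge2^k\}$ contains $x$ and can be enumerated given $v$ and $O(\log N)$ bits. Each of its elements contributes at least $4^{k-1}$ to the sum in~\eqref{eq:var}, so $|A'|\cdot4^{k-1}\le q^d|B|$. By Lemma~\ref{l:index} and~\eqref{eq:k},
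\[
C(x|v)\lep dn+C(y|v)-2C(y|x,v).
\]
Since $C(x|v)+C(y|x,v)\eqp C(y|v)+C(x|y,v)$, this means that
\[
C(x|y,v)+C(y|x,v)\lep dn.
\]
The sum of~\eqref{eq:a} and~\eqref{eq:b} now gives the second alternative.
\end{proof}

\section{Application: uneven communication in secret key agreement}
\label{s:key}

Alice holds $\bar x=\langle x,r_x\rangle$ and Bob holds $\bar y=\langle y,r_y\rangle$, where $r_x$ and $r_y$ are their private random bits. They follow a protocol given by a program of length $O(\log N)$. As usual, the bits sent so far determine whether the conversation is over and, if it is not, who speaks next. The speaker computes the next bit from the earlier bits and his or her own input. The \emph{transcript} $t$ is the string of all bits sent.

The next lemma is a special case of an inequality of Romashchenko and Zimand~\cite{rz}. For completeness we prove it, again by describing an object through its index in a small set.

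\begin{lemma}\label{l:transcript}
Let $G$ be a $(q,d)$-graph, and let $t$ be the transcript of a protocol on a typical edge $(\bar x,\bar y)$ of $\bar G$. Then $I(\bar x:\bar y|t)\lep n$.
\end{lemma}
\begin{proof}
A pair in $\bar L\times\bar R$, adjacent or not, produces a complete transcript $t'$ exactly when each of its two components is consistent with $t'$. So for each transcript $t'$ that occurs, these pairs form a rectangle $P_{t'}\times Q_{t'}$. The rectangles are disjoint, and their sides can be enumerated given $t'$ by running the protocol on all pairs.

Put $a=\lfloor\log|P_t|\rfloor$ and $b=\lfloor\log|Q_t|\rfloor$. Lemma~\ref{l:index} gives $C(\bar x|t)\lep a$ and $C(\bar y|t)\lep b$. The transcripts $t'$ with $|P_{t'}|\ge2^a$ and $|Q_{t'}|\ge2^b$ can be enumerated given $a$ and $b$. They include $t$, and by disjointness there are at most $|\bar L|\,|\bar R|\,2^{-a-b}$ of them. Applying Lemma~\ref{l:index} once more, we get
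\[
C(t)+C(\bar x|t)+C(\bar y|t)\lep\log|\bar L|+\log|\bar R|=(d+3)n+2m.
\]
It remains to subtract the inequality $C(t)+C(\bar x,\bar y|t)\gep C(\bar x,\bar y)\eqp(d+2)n+2m$.
\end{proof}

The deduction below follows~\cite{crz}, except that we keep the size of the key as a parameter.

\begin{theorem}[{cf.~\cite[Theorem~4]{crz}}]\label{th:key}
Let $G$ and $(\bar x,\bar y)$ be as in Theorem~\ref{th:1}. Suppose that a protocol on these inputs produces a transcript $t$ and a key $z$ known to both parties, that is, $C(z|t,\bar x)\eqp C(z|t,\bar y)\eqp0$. Then
\[
I(t:\bar y|\bar x)\gep C(y|x)\quad\text{or}\quad I(t:\bar x|\bar y)\gep C(z|t).
\]
In particular, suppose that the key is secret and has maximal size: $C(z|t)\eqp C(z)\eqp I(\bar x:\bar y)$. Then, up to $O(\log N)$, Bob sends at least $C(y|x)$ bits or Alice sends at least $C(x|y)$ bits.
\end{theorem}

\begin{proof}
Let $w=\langle t,z\rangle$. If $u$ is any of $\bar x$, $\bar y$, $\langle\bar x,\bar y\rangle$, then $C(u|t)\eqp C(u,z|t)\eqp C(z|t)+C(u|w)$. Together with Lemma~\ref{l:transcript}, this gives
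\[
I(\bar x:\bar y|w)\eqp I(\bar x:\bar y|t)-C(z|t)\lep n-C(z|t).
\]
Since $z$ is simple given $t$ and either input, we also have $I(w:\bar y|\bar x)\eqp I(t:\bar y|\bar x)$ and $I(w:\bar x|\bar y)\eqp I(t:\bar x|\bar y)$. Substitute these three relations into Theorem~\ref{th:1}. As $C(x|y)\eqp n$ and $\log d=O(\log N)$, the first claim follows.

The transcript can be computed from $\bar x$ and the bits sent by Bob. So the number of these bits is at least $C(t|\bar x)-O(\log N)$, and $C(t|\bar x)\gep I(t:\bar y|\bar x)$. The symmetric bound holds for Alice. The second claim follows, since its hypothesis gives $C(z|t)\eqp n\eqp C(x|y)$.
\end{proof}

\begin{remark}
As observed in~\cite{crz}, for the graph of Example~\ref{e:poly} each of the two bounds is attained while the other party stays silent. Alice can announce the first coordinate of her point, and the second coordinate becomes the key. Alternatively, Bob can announce the $d$ non-constant coefficients of his polynomial, and the constant term becomes the key.
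\end{remark}

\end{document}
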